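\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm*}{Main Theorem}
\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\case}[2]{\medskip\noindent\emph{Case} (#1): #2\par\smallskip}

\begin{document}

\title[Flag-transitive Steiner 5- and 6-Designs]
{A Short Proof of the Classification of\\
Flag-transitive Steiner 5- and 6-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 51E10; Secondary 05B05, 20B25}
\keywords{Steiner designs, flag-transitivity, $3$-homogeneous groups}

\begin{abstract}
In 2007, M.~Huber showed that the two Witt designs on $12$ and $24$
points are the only non-trivial flag-transitive Steiner $t$-designs
with $t=5$ or $6$, and he determined their flag-transitive groups. We
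give a short proof of this theorem. Like the original one, it starts
from the list of finite $3$-homogeneous permutation groups. The affine
and projective groups are then settled by two divisibility conditions,
one coming from the Sylow subgroups of a three-point stabilizer and
the other from the blocks fixed by involutions. The subgroups of
$PSL(2,q)$ and their orbits are not needed, and neither is any
estimate for the degree of $GF(q)$ over its prime field.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{Steiner $t$-design}, or \emph{$t$-$(v,k,1)$ design}, is a pair
$\D=(X,\B)$ consisting of a set $X$ of $v$ \emph{points} and a family
$\B$ of $k$-subsets of $X$, the \emph{blocks}, such that any $t$ points
lie in exactly one block. It is \emph{non-trivial} if $t<k<v$. A
\emph{flag} is a pair $(x,B)$ with $x\in B\in\B$. The permutations of
$X$ preserving $\B$ form the group $\Aut(\D)$, and a subgroup $G$ of it
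is \emph{flag-transitive} if it has a single orbit on flags. A
permutation group is \emph{$s$-homogeneous} if it has a single orbit on
$s$-subsets.

The purpose of this paper is to give a short proof of the following
result of M.~Huber~\cite{HuCensus}.

\begin{mthm*}
Let $t\in\{5,6\}$, let $\D$ be a non-trivial Steiner $t$-design, and
let $G\leq\Aut(\D)$. Then $G$ is flag-transitive precisely in the
following cases:
\begin{enumerate}
\item[(1)] $\D$ is the Witt $5$-$(12,6,1)$ design and $G\cong M_{12}$;
\item[(2)] $\D$ is the Witt $5$-$(24,8,1)$ design and
$G\cong PSL(2,23)$ or $M_{24}$.
\end{enumerate}
\end{mthm*}

The main difficulty lies in the groups between $PSL(2,q)$ and
$P\Gamma L(2,q)$. For $t=5$ and odd $q$, we use one property of these
groups which they share with the affine groups over $GF(2)$: the
stabilizer of three points fixes a fourth. By a Sylow argument, this
forces $v-3$ to divide $(k-1)(k-2)(k-3)$, which leaves three pairs
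$(v,k)$. For even $q$, and also for $t=6$, we compute the number of
involutions of a suitable kind that fix a given block, and find that it
is not an integer.

We prove everything that is needed, except for the list of finite
$3$-homogeneous groups and some classical facts on the Mathieu groups
and Witt designs. Section~\ref{earlier} describes earlier work and
Section~\ref{prelim} contains the tools. The cases $t=5$ and $t=6$
occupy Sections~\ref{five} and~\ref{six}.

\section{Earlier Classifications of Highly Symmetric Designs}\label{earlier}

Using the classification of the finite simple groups,
W.~M.~Kantor~\cite{Ka85} found all Steiner $t$-designs with a
$t$-transitive group, and F.~Buekenhout et al.~\cite{BDDKLS} found the
flag-transitive Steiner $2$-designs up to one-dimensional affine
groups. P.~J.~Cameron and C.~E.~Praeger~\cite{CP} proved that
non-trivial flag-transitive designs have $t\leq 6$. The Steiner designs
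with $3\leq t\leq 6$ were then determined by
Huber~\cite{Hu3,Hu4,HuCensus}; see also the monograph~\cite{HuBook}.

We keep the first step of~\cite{HuCensus}, the reduction to
$3$-homogeneous groups. For $t=5$, that paper goes on to treat the
projective groups separately in characteristic $2$, $3$ and at
least~$5$. It needs the orbit lengths of all subgroups of $PSL(2,q)$,
and in characteristic $3$ it distinguishes nine kinds of block
stabilizer. We know of no other treatment of the projective groups for
$t=5$. The affine groups were later excluded under the weaker
hypothesis of block-transitivity~\cite{HuAff}.

For $t=6$, more is now known than the Main Theorem asserts.
Huber~\cite{HuCP} excluded block-transitive Steiner $6$-designs except
for certain groups $P\Gamma L(2,p^e)$ with $p\leq 3$, and X.~Wang,
Z.~Huang and W.~Liu~\cite{WHL} removed these exceptions. We do not use
these results.

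Both of our tools have precedents. The observation that field
automorphisms with enough fixed points must fix a block is used
in~\cite{HuCensus}. For $6$-designs, Huang, Liu and
Wang~\cite[Lemma~3.4]{HLW} apply it to one Sylow subgroup at a time.
What we add is the restriction to primes dividing $v-3$, for which
there are no exceptional cases, and the solution of the resulting
divisibility condition. The number of blocks of a Steiner $6$-design
fixed by an involution is computed in~\cite[Lemma~3.5]{WHL}, and pairs
consisting of an involution and a fixed block are counted in the proof
of~\cite[Lemma~3.5]{HLW}. There the counts lead to bounds on $q$ and
then to tables of cases. We count at a single point and retain
divisibility instead of an inequality. This makes bounds and tables
unnecessary, and it also works for $t=5$ in characteristic~$2$.

\section{Notation and Preliminary Results}\label{prelim}

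Throughout, $\D=(X,\B)$ is a non-trivial $t$-$(v,k,1)$ design with
$t\in\{5,6\}$. Except where the converse is proved in
Subsection~\ref{converse}, $G\leq\Aut(\D)$ is flag-transitive. We write
$G_x$ and $G_{xyz}$ for pointwise stabilizers. For $i\leq t$, any $i$
points lie in $\lambda_i=\binom{v-i}{t-i}/\binom{k-i}{t-i}$ blocks. In
particular, each point lies in
\begin{equation}\label{r}
r=\frac{(v-1)(v-2)\cdots(v-t+1)}{(k-1)(k-2)\cdots(k-t+1)}
\end{equation}
blocks. If $H$ is the stabilizer of a flag, then $|G|=vr|H|$. We put
\[ n=k-t+1\geq 2 \qquad\text{and}\qquad \rho=\lambda_{t-1}. \]

The first lemma is Fisher's inequality for a derived design
(cf.~\cite{Ca76}).

\begin{lem}\label{fisher}
We have $v-t+1=\rho n$ and $\rho\geq n+1$. In particular, $v\geq 10$.
\end{lem}

\begin{proof}
The equation is the formula for $\lambda_{t-1}$. Choose a block $B$, a
$(t-2)$-subset $T$ of $B$, and a point $y\notin B$. The $n+1$ blocks
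through the sets $T\cup\{y,z\}$ with $z\in B\setminus T$ are distinct,
because a block other than $B$ meets $B$ in at most $t-1$ points. All
of them contain $T\cup\{y\}$.
\end{proof}

The next result is a special case of~\cite[Thm.~2.1]{CP}, and rests on
ideas of R.~E.~Block~\cite{Bl} and of D.~K.~Ray-Chaudhuri and
R.~M.~Wilson~\cite{RW}. We include a proof for completeness.

\begin{prop}\label{hom}
The group $G$ is $3$-homogeneous on $X$.
\end{prop}

\begin{proof}
Since $G$ is transitive on $X$, it suffices to show that an orbit
$\mathcal{O}$ of $G_x$ on the $2$-subsets $P$ of $X\setminus\{x\}$
contains all of them. The blocks through $x$ form one $G_x$-orbit, so
they all contain equally many members of $\mathcal{O}$. Hence,
subtracting a suitable constant from the characteristic function of
$\mathcal{O}$, we get a real function $w$ with
$\sum_{P\subset B}w(P)=0$ for each block $B\ni x$. Squaring and summing
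over these blocks gives
\begin{align*}
0&=\sum_{P,Q}\lambda_{1+|P\cup Q|}\,w(P)w(Q)\\
&=\lambda_5\Bigl(\sum_P w(P)\Bigr)^2
+(\lambda_4-\lambda_5)\sum_{y\neq x}\Bigl(\sum_{P\ni y}w(P)\Bigr)^2
+(\lambda_3-2\lambda_4+\lambda_5)\sum_P w(P)^2 .
\end{align*}
By Lemma~\ref{fisher}, $v-k=(\rho-1)n\geq n+2\geq k-3$, so
$\lambda_3/\lambda_4=(v-3)/(k-3)\geq 2$. As also
$\lambda_4>\lambda_5>0$, all three coefficients are positive. Thus
$w=0$, and the characteristic function of $\mathcal{O}$ is constant.
\end{proof}

The finite $3$-homogeneous groups are known as a consequence of the
classification of the finite simple groups (see \cite{Ca81,Ka72} and
\cite[Ch.~7,~9]{DM}). We need the list only in the following coarse
form. A $3$-homogeneous group $G$ on a set $X$ of $v\geq 10$ points is
of one of two types.

\medskip
\noindent\textbf{(A) Affine Type:} $X=GF(2)^d$, and $G$ is a subgroup of
$AGL(d,2)$ containing all translations.

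\medskip
\noindent\textbf{(B) Almost Simple Type:} one of the following holds.
\begin{enumerate}
\item[(B1)] $X=GF(q)\cup\{\infty\}$ and
$PSL(2,q)\leq G\leq P\Gamma L(2,q)$, with $q$ odd.
\item[(B2)] The same, with $q$ even.
\item[(B3)] $G$ contains the alternating group $A_v$.
\item[(B4)] $G=M_v$ with $v\in\{11,12,22,23,24\}$, or $G=\Aut(M_{22})$
with $v=22$, or $G=M_{11}$ acting $3$-transitively on $v=12$ points.
\end{enumerate}

\medskip
The facts below are classical; see \cite{Wi}, \cite[Ch.~6]{DM}
and~\cite{Atlas}.

\begin{prop}\label{witt}
\leavevmode
\begin{enumerate}
\item[(a)] Up to isomorphism, the Witt designs are the only
$5$-$(12,6,1)$ and $5$-$(24,8,1)$ designs. Their full automorphism
groups are the $5$-transitive simple groups $M_{12}$ and $M_{24}$.
\item[(b)] $|M_{11}|=7920=2^4\cdot3^2\cdot5\cdot11$ and
$|M_{24}|=2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$. The groups
$M_{23}$ and $\Aut(M_{22})$ embed in $M_{24}$.
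\item[(c)] In $M_{24}$, the pointwise stabilizer of five points fixes
no sixth point.
\item[(d)] $M_{24}$ has subgroups isomorphic to $PSL(2,23)$, and each
of them is transitive on the $24$ points.
\end{enumerate}
\end{prop}

Finally, we record two simple principles on fixed blocks.

\begin{lem}\label{fix}
\leavevmode
\begin{enumerate}
\item[(a)] If $g\in G$ leaves a $t$-subset of $X$ invariant, then $g$
fixes the block containing it.
\item[(b)] Let $x\in X$, and let $C\subseteq G$ be invariant under
conjugation by $G_x$. If each element of $C$ fixes exactly $f$ blocks
through $x$, then $|C|f/r$ is an integer.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because the block is unique. In (b), the $r$ blocks
through $x$ form one $G_x$-orbit, so each is fixed by the same number
of elements of~$C$. By double counting, this number is $|C|f/r$.
\end{proof}

\section{The Flag-transitive Steiner 5-Designs}\label{five}

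\begin{mthm}\label{main5}
A group $G$ of automorphisms of a non-trivial Steiner $5$-design $\D$
is flag-transitive precisely when $(\D,G)$ is as in {\rm(1)} or
{\rm(2)} of the Main Theorem.
\end{mthm}

In this section $t=5$ unless stated otherwise, so that $k=n+4$ and
$v=\rho n+4$.

\subsection{Affine Groups and Projective Groups of Odd Characteristic}

Let $G$ be as in (A) or (B1). Then $v$ is even, and the stabilizer
$S=G_{xyz}$ of three distinct points fixes a fourth point. Indeed, in
(A) it fixes $x+y+z$. In (B1) we take $(x,y,z)=(\infty,0,1)$; then $S$
consists of field automorphisms and fixes $-1$.

By Proposition~\ref{hom}, all orbits of $G$ on ordered triples of
distinct points have length $|G:S|$. If there are $m$ such orbits, then
$m|G|=v(v-1)(v-2)|S|$. Comparing with $|G|=vr|H|$, where $H$ is a flag
stabilizer, we obtain
\begin{equation}\label{order}
m(v-3)(v-4)\,|H|=(k-1)(k-2)(k-3)(k-4)\,|S|.
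\end{equation}

\begin{lem}\label{sylow}
The number $v-3$ divides $(k-1)(k-2)(k-3)$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime dividing $v-3$, and let $U$ be a Sylow
$\ell$-subgroup of $S$. The number of fixed points of $U$ in
$X\setminus\{x,y,z\}$ is positive and divisible by $\ell$, so it is at
least $2$. Thus $U$ fixes five points. By Lemma~\ref{fix}(a) it fixes a
flag, and so $|U|$ divides $|H|$. Now \eqref{order} shows that the
$\ell$-part of $v-3$ divides $(k-1)(k-2)(k-3)(k-4)$. Since $k-4$
divides $v-4$, it is prime to $\ell$, and the assertion follows.
\end{proof}

By Lemma~\ref{sylow}, there is a positive integer $c$ with
\begin{equation}\label{c}
c\,(\rho n+1)=(n+1)(n+2)(n+3).
\end{equation}
Here $c\equiv 6\pmod n$, and $c$ is even because $\rho n+1=v-3$ is odd.
Moreover, $\rho n+1\geq n^2+n+1$ by Lemma~\ref{fisher}.

Suppose that $n\geq 5$. Since
\[(n+6)(n^2+n+1)-(n+1)(n+2)(n+3)=n(n-4)>0,\]
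we have $6-n<2\leq c<6+n$, and therefore $c=6$. Then \eqref{c} becomes
$6\rho=(n+3)^2+2$. Hence $n$ is odd, and reduction modulo $4$ shows
that $\rho$ is odd too. This makes $v=\rho n+4$ odd, a contradiction.

So $n=2$, $3$ or $4$, and $v-3$ is an odd divisor of $60$, $120$ or
$210$, respectively. As $v-3\equiv 1\pmod n$ and $v-3\geq n^2+n+1$,
this leaves
\[(v,k)=(18,6),\quad(24,8),\quad(108,8).\]
None of these values of $v$ is a power of $2$, so we are in (B1). In
each case $q=v-1$ is prime, whence $S=1$. Now \eqref{order} gives
$(v-3)(v-4)\leq(k-1)(k-2)(k-3)(k-4)$, which holds only for
$(v,k)=(24,8)$.

Thus $\D$ is the Witt design on $24$ points, and $G$ is $PSL(2,23)$ or
$PGL(2,23)$. The latter contains $z\mapsto -z$, a product of $11$
transpositions, whereas the simple group $\Aut(\D)\cong M_{24}$
contains no odd permutation. Hence $G=PSL(2,23)$.

\subsection{The Remaining Groups of Almost Simple Type}\label{rest}
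\leavevmode

\case{B2}{$PSL(2,q)\leq G\leq P\Gamma L(2,q)$, $q$ even.}

We exclude this case for $t=5$ and $t=6$ together. Since
$v=q+1\geq10$, we have $q\geq16$. The involutions of $PSL(2,q)$ fixing
$\infty$ are the $q-1$ translations $z\mapsto z+a$ with $a\neq0$. As $v$
is odd, every involution of $PSL(2,q)$ is conjugate to one of these,
and so has one fixed point and $q/2$ cycles of length~$2$. It follows
that exactly $q(q-1)$ involutions of $PSL(2,q)$ move $\infty$. We apply
Lemma~\ref{fix}(b) with $x=\infty$.

\emph{First, let $k$ be odd.} Let $C$ be the set of the $q-1$
non-trivial translations, and let $g\in C$. A block fixed by $g$
consists of $\infty$ and $(k-1)/2$ of the $2$-cycles of $g$. By
Lemma~\ref{fix}(a), any $t-3$ of the $2$-cycles lie in exactly one
fixed block: for $t=5$ take the block through them and $\infty$, and
for $t=6$ take the block through them. Therefore
\[f=\binom{q/2}{t-3}\Big/\binom{(k-1)/2}{t-3},
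\qquad\text{and}\qquad
\frac{|C|f}{r}=\frac{(k-2)(k-4)}{q-3}\]
for both values of $t$. So $q-3$ divides $(k-3)^2-1$.

\emph{Now let $k$ be even.} Then $t=6$, since for $t=5$ the number
$k-4$ divides the odd number $q-3$. Let $C$ be the set of the $q(q-1)$
involutions of $PSL(2,q)$ moving $\infty$, and let $g\in C$. A block
fixed by $g$ is a union of $k/2$ of the $2$-cycles of $g$. The
$2$-cycle containing $\infty$ and any two others lie in exactly one
block, and this block is fixed. Therefore
\[f=\binom{q/2-1}{2}\Big/\binom{k/2-1}{2},
\qquad\text{and}\qquad
\frac{|C|f}{r}=\frac{(k-1)(k-3)(k-5)}{q-3}.\]
As $k-5$ divides $q-4$, it is prime to $q-3$. So $q-3$ divides
$(k-2)^2-1$.

In both cases, $q-3$ divides $h^2-1$ for an even integer $h$ with
$0<h\leq k-2\leq n+3$. Since $q-3\equiv1$ and $h^2-1\equiv3\pmod4$, the
quotient is at least $3$. Hence
\[3(q-3)\leq(n+2)(n+4).\]
For $n=2$ this contradicts $q\geq16$. For $n\geq3$ it contradicts
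$q-3\geq\rho n\geq n(n+1)$.

\case{B3}{$G\geq A_v$.}

Here $G$ is transitive on $k$-subsets, so every $k$-subset is a block.
This is impossible for $t<k<v$, whatever the value of $t$.

\case{B4}{Mathieu groups.}

For $v\in\{11,12,22,23,24\}$, the condition $v-4=\rho n$ with
$\rho>n\geq2$ leaves
\[(v,k)=(12,6),\quad(22,6),\quad(22,7),\quad(24,6),\quad(24,8).\]
If $v=22$, then $19$ divides $r$ by \eqref{r}, but does not divide
$|G|$. If $(v,k)=(24,6)$, then the pointwise stabilizer of five points
fixes the sixth point of their block, contrary to
Proposition~\ref{witt}(c). In the other two cases $\D$ is a Witt
design, and it remains only to exclude $G=M_{11}$ on $12$ points.

For this group, a flag stabilizer has order $7920/(12\cdot66)=10$, and
a three-point stabilizer has order $7920/(12\cdot11\cdot10)=6$. Let $g$
be an element of order $3$ in the latter. Two of its fixed points and
one of its $3$-cycles form a $g$-invariant $5$-subset. So $g$ fixes a
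flag by Lemma~\ref{fix}(a), although $3$ does not divide $10$.

\subsection{Flag-transitivity of the Examples}\label{converse}

The groups $M_{12}$ and $M_{24}$ are flag-transitive on their designs
because they are $5$-transitive. The design on $24$ points has
$24\cdot253=6072$ flags, so a flag stabilizer in $M_{24}$ has order
$|M_{24}|/6072=40320$. Let $G\leq M_{24}$ be isomorphic to $PSL(2,23)$.
Then $|G|=6072$, and $|G_x|=253$ for each point $x$ by
Proposition~\ref{witt}(d). As $253=11\cdot23$ is prime to $40320$, flag
stabilizers in $G$ are trivial. Thus $G$ acts regularly on the $6072$
flags.

Main Theorem~\ref{main5} is now proved. \qed

\section{The Non-Existence of Examples with $t=6$}\label{six}

\begin{mthm}\label{main6}
No non-trivial Steiner $6$-design has a flag-transitive group of
automorphisms.
\end{mthm}

Suppose that $t=6$, so that $k=n+5$ and $v=\rho n+5$.

\subsection{Affine Groups and Projective Groups of Odd Characteristic}

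Let $G$ be as in (A) or (B1). Since $v$ is even, $n$ and $\rho$ are
odd. Hence $k$ is even, $n\geq3$, and $\rho\geq n+2$.

Let $x=0$ in (A) and $x=\infty$ in (B1). We choose a set $C\subseteq G$
of involutions as follows.
\begin{itemize}
\item In (A), take the $v-1$ non-trivial translations.
\item In (B1) with $q\equiv1\pmod4$, take the $q$ maps $z\mapsto a-z$,
where $a\in GF(q)$. They lie in $PSL(2,q)$ because $-1$ is a square.
\item In (B1) with $q\equiv3\pmod4$, take all $q(q-1)/2$ involutions of
$PSL(2,q)$.
\end{itemize}
In each case $C$ is invariant under conjugation by $G_x$, its elements
have $0$ or $2$ fixed points, and $|C|$ divides $(v-1)(v-2)$.

Given $g\in C$, partition $X$ into $v/2$ pairs, namely the $2$-cycles
of $g$ and, if there is one, the pair of fixed points. As $k$ is even,
a block fixed by $g$ is a union of $k/2$ of these pairs. The pair
containing $x$ and any two others lie in exactly one block, which is
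fixed by Lemma~\ref{fix}(a). So $g$ fixes exactly
\[f=\binom{v/2-1}{2}\Big/\binom{k/2-1}{2}=\frac{(v-2)(v-4)}{(k-2)(k-4)}\]
blocks through $x$. By Lemma~\ref{fix}(b),
\[\frac{(v-1)(v-2)f}{r}=\frac{(v-2)(k-1)(k-3)(k-5)}{(v-3)(v-5)}\]
is an integer. The greatest common divisor of $v-2$ and $(v-3)(v-5)$
divides~$3$, so $(v-3)(v-5)$ divides $3(k-1)(k-3)(k-5)$. After
cancelling $n$, this reads
\[\rho(\rho n+2)\bigm|3(n+2)(n+4).\]
If $n\geq5$, the left side is at least $(n+2)(n^2+2n+2)$, which exceeds
the right side. If $n=3$, the right side is $105$, while the left side
is $85$ for $\rho=5$ and greater than $105$ for $\rho\geq7$. This is a
contradiction.

\subsection{The Remaining Groups of Almost Simple Type}

Cases (B2) and (B3) were excluded for $t=6$ in Subsection~\ref{rest}.
In Case (B4), the condition $v-5=\rho n$ with $\rho>n\geq2$ leaves
\[(v,k)=(11,7),\quad(23,7),\quad(23,8).\]
For $v=11$ we have $r=42$, but $7$ does not divide $|M_{11}|$. For
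$v=23$ the prime $19$ divides $r$, but not $|M_{23}|$.

This proves Main Theorem~\ref{main6}, and with it the Main Theorem.
\qed

\end{document}
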